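\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Log}{Log}

\title{A short proof of zero area for the Feigenbaum Julia set
of infinite criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed points of period doubling have a limit as their critical order
tends to infinity. Levin and \'Swi\k{a}tek proved that its Julia set has
area zero. We give a short proof without Markov partitions, inducing or
martingales. It compares two bounds on sums of areas of univalent
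pull-backs and ends with the divergence of $\sum 1/(n\log n)$. The same
method gives their stronger theorem on the oscillation of the tower.
\end{abstract}

\section{Introduction}

As the critical order grows, the fixed points of the period-doubling
operator converge to a map $H$ with a flat critical point \cite{EW,LS1}.
The Julia set of $H$ has Hausdorff dimension $2$ \cite{LS2}, and Levin and
\'Swi\k{a}tek \cite{LS3} showed that its area is zero. We give a simpler
proof of that theorem.

\paragraph{Outline of the proof.}
The argument of \cite{LS3} treats the scale of an orbit as a random walk.
It builds a Markov map by repeated inducing, and uses a horn map to show
that long jumps in the two directions have asymptotically equal
probabilities. This cancellation is then carried through the distortion
and into a martingale estimate.

None of these steps is needed here. To each scale $m$ we attach a number
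$a_m$, the total area of certain univalent pull-backs of one disk.
Counting the points which escape, and then the points which reach a given
scale $n$, we obtain
\[
\sum_{m\ge0}\frac{a_m}{m+1}<\infty,\qquad
\operatorname{area}J(H)\le C\sum_{m=0}^{n}\frac{a_m}{n-m+1}+o(1).
\]
Averaging the second inequality with weights $1/(n\log n)$ shows that the
area is zero, whatever the constant $C$. The combinatorics behind both
inequalities is contained in Lemma~\ref{key} of Sect.~2. The estimates
occupy Sect.~3, and the main theorem follows in the first paragraph of
Sect.~4. The rest of that section proves the two further results of
\cite{LS3}, on towers and on finite orders.

Several ideas are borrowed. Comparing landing with escape by means of
Poincar\'e series is the method of Avila and Lyubich \cite{AL}. Dudko and
Sutherland \cite{DS} continue inverse branches of the quadratic Feigenbaum
map to a slit plane determined by gaps in the critical orbit, and our
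domain $S$ is chosen in the same way; see also \cite{Zh}.
Proposition~\ref{away} is a version of Lyubich's theorem on typical
orbits \cite{Ly}. The weights are suggested by Erickson's test \cite{Er}.
That test implies that a walk with independent, identically distributed
steps oscillates whenever both tails are of order $1/n$, with or without
symmetry. We do not use the theorems of these papers.

\subsection{Main results}

\paragraph{Notations and basic facts.}
For even $\ell$, let $H^{(\ell)}=E_\ell^{\,\ell}$ be the unimodal solution
of order $\ell$ of the Feigenbaum equation
\[ \tau H^2(x/\tau)=H(x),\qquad x\in[0,1], \]
with scaling constant $\tau_\ell$. Here $E_\ell$ is a decreasing analytic
diffeomorphism with $E_\ell(0)=1$. By \cite{LS1}, $\tau_\ell\to\tau>1$,
and $H^{(\ell)}$ converges to a unimodal solution $H:[0,1]\to[0,1]$ with
$H(0)=1$ and minimum $H(x_0)=0$, $0<x_0<1$.

On the two sides of $x_0$, the map $H$ continues to topological disks
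$U_-$ and $U_+$. It maps each of them onto $D_*=D(0,R)\setminus\{0\}$ as
an unbranched covering, and $U=U_-\cup U_+$ has compact closure in
$D(0,R)$. The Julia set $J(H)$ is the closure of the set of points which
never escape under $H:U\to D_*$.

We write $|F|$ for the area of a set $F$, and $C$ for positive constants
which may change from line to line.

\paragraph{Statements.}
The following results are due to Levin and \'Swi\k{a}tek \cite{LS3}.

\begin{theo}\label{main}
$|J(H)|=0$.
\end{theo}

Its stronger form for the tower of $H$ is Theorem~\ref{tower} below.

\begin{coro}\label{finite}
$|J(H^{(\ell)})|\to0$ as $\ell\to\infty$ through even integers.
\end{coro}

\section{Inverse Branches}

For an open interval $T\subset\RR$ put $\CC_T=(\CC\setminus\RR)\cup T$.
Let $D(T)$ be the open disk with diameter $T$, a half-plane if $T$ is a
half-line. We use two classical tools.

\begin{fact}[Schwarz]
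Let $\psi$ be univalent on $\CC_T$ and real on $T$. The angle under which
$\psi(T)$ is seen from $\psi(u)$ is at least the angle under which $T$ is
seen from $u$. In particular, $\psi(D(T))\subset D(\psi(T))$.
\end{fact}

\begin{fact}[Koebe]
Let $F$ be a compact subset of a plane domain $D$. There is $C$ such that
$|\phi'(u)|\le C|\phi'(v)|$ for all $u,v\in F$ and all univalent
$\phi:D\to\CC$. If $\phi$ omits $0$, then also $|\phi(u)|\le C|\phi(v)|$.
\end{fact}

\subsection{The limit map}

We take as known the analytic continuation of $H$, established in
\cite{LS1,LS2}. Summaries appear in \cite[Theorem 2]{LS3} and
\cite[Sect.~2.1]{LS4}; for item (4) see \cite[Sect.~1.2]{LS1}.

\begin{theo}\label{known}
\begin{enumerate}
\item[(1)] $H$ continues to $\Omega=\Omega_-\cup\Omega_+$, where
$\Omega_\pm\supset U_\pm$ are disjoint bounded topological disks,
symmetric about $\RR$. For some $y<0$,
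\[
\Omega_-\cap\RR=(y,x_0),\quad \Omega_+\cap\RR=(x_0,\tau x_0)\ni1,\quad
\overline\Omega\cap\RR=[y,\tau x_0].
\]
\item[(2)] $H=\exp h$, where $h$ is real on $\Omega\cap\RR$ and restricts
to conformal isomorphisms
\[
\Omega_-\to\CC\setminus[2\log\tau,\infty),\qquad
\Omega_+\to\CC\setminus[\log\tau,\infty).
\]
We denote their inverses by $P_-$ and $P_+$.
\item[(3)] $\Omega\subset\tau\Omega_-$. The map $G(z)=H(z/\tau)$ fixes
$x_0$ and satisfies $h\circ G=h-\log\tau$ on $\Omega$. Its inverse branch
$g=\tau P_-\circ\Log$, defined on $\CC_{(0,\tau x_0)}$, maps
$\Omega\setminus(y,0]$ onto $\Omega$.
\item[(4)] $G^2(z)=z-\epsilon(z-x_0)^3+O(|z-x_0|^4)$ with $\epsilon>0$.
For real $x\to x_0$, $h(x)\sim-A(x-x_0)^{-2}$ with $A>0$.
\end{enumerate}
\end{theo}

From now on $H$ is the locally univalent map
$\Omega\to\CC\setminus\{0\}$. We write $z_k=H^k(z)$, which presupposes
that $z_0,\dots,z_{k-1}\in\Omega$. Note that $x_0\notin\Omega$. Let $K$ be
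the set of points for which all $z_k$ are defined.

By item (3), $H^2(w/\tau)=H(w)/\tau$ for $w\in\Omega$. By induction,
\begin{equation}\label{scale}
H^{2^mk}(\tau^{-m}w)=\tau^{-m}H^k(w),\qquad m,k\ge0,
\end{equation}
the left side being defined whenever the right side is.

\paragraph{The critical orbit.}
Put $c_j=H^j(0)$. By (\ref{scale}) all $c_j$ are defined and
$c_{2j}=c_j/\tau$. In particular $c_2=\tau^{-1}$ and $c_4=\tau^{-2}$. We
have
\[ c_2<c_3<x_0. \]
Indeed, $H$ decreases on $(y,x_0)$, so $c_3<H(x_0/\tau)=x_0$. If
$c_3\le c_2$, then $c_3\le c_4<x_0/\tau$, which gives the false inequality
$c_4>x_0$.

Thus $c_j\in[0,c_2]$ for even $j$, and $c_j\in[c_3,1]$ for odd $j$. Let
\[ I=(\tau^{-1},\tau c_3),\qquad S=\CC_I . \]
The interval $I$ contains $[c_3,1]$ and misses $\tau^n[c_3,1]$ for all
integers $n\ne0$. Hence, for $m\ge0$,
\begin{equation}\label{odd}
c_j\in\tau^{-m}I\quad\Longrightarrow\quad j=2^mr\ \text{ with $r$ odd}.
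\end{equation}

\paragraph{Geometry near the flat point.}
The map $H$ has a fixed point $\alpha\in(c_2,c_3)$. By (\ref{scale}),
$b=\tau\alpha\in(1,\tau c_3)$ is fixed too. Define the disks
\[ V=D(0,b),\qquad X=D((\alpha,b)). \]
Then $x_0\in X$ and $\overline X\subset S$. For $n\ge0$ and $t\ge1$ put
\begin{align*}
W_n&=\{w\in\Omega:\ |H(w)|<b\tau^{-n}\},\\
Z^\pm(t)&=\{w\in X\cap\Omega:\ \pm\log|H(w)|>t\}.
\end{align*}

\begin{lem}\label{geom}
\begin{enumerate}
\item[(a)] $W_0\subset V$, $W_1\subset X$ and $g(W_{n+1})=W_n$.
\item[(b)] $|W_n|\le C/(n+1)$ and $|Z^\pm(t)|\ge1/(Ct)$.
\item[(c)] For $0<r<\tau$, the set
$\{w\in\Omega:|H(w)|\le r\}\cup\{x_0\}$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Schwarz's lemma, $W_n$ lies in the union of the two disks whose
diameters join $x_0$ to $P_\pm(\log b-n\log\tau)$. Since
$P_-(\log\alpha)=\alpha$ and $P_+(\log b)=b$, we get $W_1\subset X$. For
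$W_0\subset V$ it suffices that the negative number $b'=P_-(\log b)$ be at
least $-x_0$. Now $P_-$ fixes $0$ and maps
$\CC\setminus[2\log\tau,\infty)$ into $\CC\setminus[x_0,\infty)$. It does
not increase hyperbolic distance, so
\[ \frac{x_0-b'}{x_0}\le\frac{2\log\tau}{2\log\tau-\log b}\le2, \]
as required. The last identity follows from Theorem~\ref{known}(3),
because $W_1$ misses $(y,0]$.

(b) By Theorem~\ref{known}(4), $P_\pm(-t)-x_0\sim\pm\sqrt{A/t}$ as
$t\to+\infty$. The two disks above then give the bound on $|W_n|$.

The functions $u\mapsto\sqrt t\,(P_\pm(tu)-x_0)$ on
$\CC\setminus[0,\infty)$ omit a fixed half-line and converge on the
negative axis. By the theorems of Montel and Vitali they converge locally
uniformly to $\pm\sqrt{-A/u}$. Their inverses therefore converge as well:
\begin{equation}\label{asym}
t^{-1}h(x_0+v/\sqrt t)\longrightarrow-A/v^2
\quad\text{locally uniformly on }\{\Re v\ne0\}.
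\end{equation}
Take a closed disk $\Delta\subset\{\Re v>0\}$ on which
$\pm\Re(-A/v^2)>2$. Then $Z^\pm(t)\supset x_0+\Delta/\sqrt t$ for large
$t$. Smaller $t$ are covered by monotonicity.

(c) The same convergence, with $t=|\zeta|$ and $u=\zeta/t$, shows that
$P_\pm(\zeta)\to x_0$ as $\zeta\to\infty$ in $\{\Re\zeta\le\log r\}$.
\end{proof}

\subsection{Regular visits}

A \emph{branch of order} $k\ge0$ on a domain is a holomorphic map $\phi$
with $H^k\circ\phi=\mathrm{id}$. Branches are univalent. Since $H^k$ is
locally injective, two branches with the same order and domain either
coincide or have disjoint images.

\begin{lem}\label{pull}
Let $T\subset(-\infty,\tau)$ be an open interval and $z_k\in\CC_T$. Then
on $\CC_T$ there is either
\begin{enumerate}
\item[(i)] a branch of order $k$ which sends $z_k$ to $z$ and omits $0$,
or
\item[(ii)] a branch $\psi$ of some order $j\le k$, real on $T$, with
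$\psi(z_k)=z_{k-j}$, $c_j\in T$ and $\psi(c_j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from the identity. Suppose that a branch $\psi$ of order $j<k$ sends
$z_k$ to $z_{k-j}$ and omits $0$. It also omits $[\tau,\infty)$. As
$\CC_T$ is simply connected, $\psi$ has a logarithm with value
$h(z_{k-j-1})$ at $z_k$. One of the maps $P_\pm\circ\log\psi$ is then a
branch of order $j+1$ sending $z_k$ to $z_{k-j-1}$.

So we reach (i) unless some $\psi$ takes the value $0$. It can do so only
at $c_j$. It is then the local inverse of $H^j$ at $0$, hence real.
\end{proof}

\begin{defi}
For $m\ge0$, let $\B_m$ be the set of all branches on $\tau^{-m}S$, of any
order, which omit $0$. A relation $z_k=\tau^{-m}w$ with $w\in S$ is called
a \emph{visit of level} $m$. The visit is \emph{regular} if $z=\phi(z_k)$
for some $\phi\in\B_m$ of order $k$.
\end{defi}

\begin{lem}\label{key}
A visit $z_k=\tau^{-m}w$ fails to be regular if and only if
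\begin{equation}\label{back}
k\ge2^m\quad\text{and}\quad z_{k-2^m}=\tau^{-m-1}g(w).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{scale}), $\gamma(u)=\tau^{-m}P_-(\Log(\tau^mu))$ is a branch of
order $2^m$ on $\tau^{-m}S$. Condition (\ref{back}) says that
$z_{k-2^m}=\gamma(z_k)$.

Suppose that the visit is not regular. Take $\psi$ and $j$ from
Lemma~\ref{pull}(ii), with $T=\tau^{-m}I$. By (\ref{odd}), $j=2^mr$ with
$r$ odd. Since $c_{r-1}\in[0,c_2]\subset\Omega_-$, we have
$\gamma(c_j)=\tau^{-m}c_{r-1}=c_{j-2^m}$. The branch $H^{j-2^m}\circ\psi$
has the same order and the same value at $c_j$, so it equals $\gamma$.
Evaluating at $z_k$ gives (\ref{back}).

Conversely, assume (\ref{back}), and let $\phi$ be a branch of order $k$
on $\tau^{-m}S$ with $\phi(z_k)=z$. Then $H^{k-2^m}\circ\phi=\gamma$, and
$\gamma(\tau^{-m})=0$. As $H$ omits $0$, the branch $\phi$ cannot omit it.
\end{proof}

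\begin{lem}\label{disj}
Fix $s\ge1$. The sets $\phi(\tau^{-m}(S\cap\Omega))$, where $m\ge0$ and
$\phi\in\B_m$ has order $s-2^m$, are pairwise disjoint.
\end{lem}

\begin{proof}
Only different levels $m<n$ need to be compared. Let
$z_{s-2^n}=\tau^{-n}w$ with $w\in\Omega$. By (\ref{scale}),
$z_{s-2^{n-1}}=\tau^{1-n}G(w)$. Here $G(w)\in\Omega$ and $g(G(w))=w$.
Repeating this down to level $m$, we find that a visit of level $m$ at
time $s-2^m$ satisfies (\ref{back}). So it is not regular.
\end{proof}

\section{Area Estimates}

\subsection{A summation inequality}

Put $\omega_n=1/((n+2)\log(n+2))$, so that $\sum\omega_n=\infty$.

\begin{lem}\label{sum}
There is an absolute constant $C$ such that, for all $a_m\ge0$,
\[
\sum_{n\ge0}\omega_n\sum_{m=0}^n\frac{a_m}{n-m+1}
\le C\sum_{m\ge0}\frac{a_m}{m+1}.
\]
\end{lem}

\begin{proof}
The coefficient of $a_m$ on the left is $\sum_{n\ge m}\omega_n/(n-m+1)$.
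The terms with $n\le2m$ contribute at most $\omega_m(1+\log(m+1))$, and
the others at most $C\sum_{n>2m}(n+2)^{-2}$. Both are $O(1/(m+1))$.
\end{proof}

\subsection{Non-escaping points}

Let $K_0=\{z\in K:\ \inf_k|z_k|=0\}$.

\begin{prop}\label{near}
$|K_0|=0$.
\end{prop}

\begin{proof}
By Koebe's lemma, for all $m$, all $\phi\in\B_m$ and all measurable
$F\subset X$,
\begin{equation}\label{koebe}
C^{-1}|F|\le\frac{|\phi(\tau^{-m}F)|}{|\phi(\tau^{-m}X)|}\le C|F| .
\end{equation}
Define
\[ a_m=\sum_{\phi\in\B_m}|\phi(\tau^{-m}X)| . \]

\emph{Escape.} Take $\rho\ge3$ with $\Omega\subset D(0,\rho)$, and let
$F_m=Z^+(\log(\rho\tau^m))$. If $\phi\in\B_m$ has order $k$, then by
(\ref{scale}) every point of $\phi(\tau^{-m}F_m)$ leaves $\Omega$ exactly
at time $k+2^m$. Two such sets are disjoint if these times differ, and
also, by Lemma~\ref{disj}, if they agree. All of them lie in $\Omega$.
Lemma~\ref{geom}(b) and (\ref{koebe}) give
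\begin{equation}\label{escape}
\sum_{m\ge0}\frac{a_m}{m+1}\le C|\Omega|<\infty .
\end{equation}

\emph{Landing.} Fix $n$ and $z\in K_0\setminus\tau^{-n}V$. Let $s\ge1$ be
the first time with $z_s\in\tau^{-n}V$. The condition
\[ 2^m\le s\quad\text{and}\quad z_{s-2^m}\in\tau^{-m}W_{n-m} \]
holds for $m=0$. Take the largest $m\le n$ for which it holds. Since
$W_0\subset V$ and $s$ is minimal, $m<n$. So $W_{n-m}\subset X$, and the
condition describes a visit of level $m$. This visit is regular, for
otherwise Lemma~\ref{key} and $g(W_{n-m})=W_{n-m-1}$ would give the
condition for $m+1$.

Thus $z\in\phi(\tau^{-m}W_{n-m})$ for some $m<n$ and $\phi\in\B_m$. By
Lemma~\ref{geom}(b) and (\ref{koebe}),
\begin{equation}\label{land}
|K_0|-\tau^{-2n}|V|\le C\sum_{m=0}^{n}\frac{a_m}{n-m+1}.
\end{equation}

Multiply (\ref{land}) by $\omega_n$ and sum over $n$. The right side
converges by Lemma~\ref{sum} and (\ref{escape}). Since
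$\sum\omega_n=\infty$, we must have $|K_0|=0$.
\end{proof}

\begin{prop}\label{away}
$|K\setminus K_0|=0$.
\end{prop}

\begin{proof}
Fix a closed disk $\Delta$ disjoint from $\Omega\cup\RR$. As $\phi$ runs
over all branches on a given $\CC_T$, the sets $\phi(\Delta)$ are
disjoint, because the order of $\phi$ is their time of escape. They lie in
$\Omega\cup\Delta$. By Koebe's lemma, $\sum_\phi|\phi(F)|<\infty$ for each
compact $F\subset\CC_T$. The Borel--Cantelli lemma now shows that almost
every $z$ has the following property:
\begin{quote}
$(*)$ for every interval $T$ with rational ends and every compact
$F\subset\CC_T$, only finitely many branches $\phi$ on $\CC_T$ satisfy
$z\in\phi(F)$.
\end{quote}

Let $z\in K$ with $|z_k|\ge\delta>0$ for all $k$, and let
$w\in\overline\Omega$ be the limit of a subsequence of $(z_k)$. To refute
$(*)$ it suffices to find $T$ with rational ends such that $w\in\CC_T$
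and case (i) of Lemma~\ref{pull} holds for all $z_k$ near $w$. If
$w\notin\RR$, take $T=(-2,-1)$, which contains no $c_j$.

Suppose that $w$ is real, so that $w<\tau$. By (\ref{scale}) and
$H(x_0/\tau)=x_0$, each point $\tau^{-m}x_0$, $m\ge0$, eventually lands on
$x_0$. So does $\tau^{-m}y'$ for $m\ge1$, where
$y'=P_-(\log(\tau x_0))<0$. Hence only finitely many iterates of $H$ are
defined on the whole of $[0,\delta]$, or on the whole of $[-\delta,0]$.
Their images form a finite collection of non-degenerate intervals. Choose
$T\subset(-\infty,\tau)$ which contains $w$ and is shorter than all of
them.

If case (ii) held for some $z_k\in D(T)$, Schwarz's lemma would give
$z_{k-j}\in D(\psi(T))$. Since $0\in\psi(T)$ and $|z_{k-j}|\ge\delta$, the
interval $\psi(T)$ would contain $[0,\delta]$ or $[-\delta,0]$. But
$H^j(\psi(T))=T$, contrary to the choice of $T$.
\end{proof}

\section{Main results: Proofs}

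\paragraph{The Julia set: Theorem~\ref{main}.}
Propositions~\ref{near} and~\ref{away} give $|K|=0$. The iterated
preimages of $x_0$ are countable. Therefore
\begin{equation}\label{null}
\Lambda\subset\Omega\cup\{x_0\},\quad H(\Lambda\cap\Omega)\subset\Lambda
\quad\Longrightarrow\quad|\Lambda|=0 .
\end{equation}
Since $h$ maps $U_+$ onto $\{\Re\zeta<\log R\}$, we have $R\le\tau$. A
non-escaping point $z$ of $H:U\to D_*$ thus satisfies
$|H(z)|\le\sup_{u\in U}|u|<\tau$. By Lemma~\ref{geom}(c),
$J(H)\subset\Omega\cup\{x_0\}$. By continuity,
$H(J(H)\cap\Omega)\subset J(H)$. So (\ref{null}) applies, and
Theorem~\ref{main} is proved.\qed

\paragraph{Oscillation in the tower.}
The tower of $H$, in the sense of \cite{McM}, consists of the maps
$H_k(z)=\tau^kH(\tau^{-k}z)$, $k\in\ZZ$. We now prove
\cite[Theorem 3]{LS3}.

\begin{theo}\label{tower}
There are countably many disjoint open topological disks which cover
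almost all of $\CC$, and a map $\Phi$ equal on each of them to a map of
the tower, such that:
\begin{itemize}
\item the $\Phi$-orbit of almost every point accumulates at both $0$ and
$\infty$;
\item if $x\in J(H)$ and $\Phi^p(x)$ is defined, $p>0$, then near $x$ the
map $\Phi^p$ coincides with an iterate of $H$.
\end{itemize}
\end{theo}

The proof repeats that of Proposition~\ref{near} with the two directions
exchanged. The role of the sets $W_n$ is taken by
\[
Q_0=V\setminus(W_0\cup\RR),\qquad Q_n=g^n(Q_0),\qquad
Q=\bigcup_{n\ge0}Q_n .
\]
They are well defined, since $g$ maps each of the upper and lower
half-planes into the other.

\begin{lem}\label{petal}
The set $Q$ is bounded and $|Q_n|\le C/(n+1)$. For $\phi\in\B_m$, both
$|\phi|$ and $|\phi'|$ vary on $\tau^{-m}(X\cup Q)$ by a factor bounded
independently of $m$ and $\phi$.
\end{lem}

\begin{proof}
As $W_0\cap\RR=(b',b)\setminus\{x_0\}$, a real point of $\overline{Q_0}$
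is $x_0$, $b$ or negative. We have $g(x_0)=x_0$ and $g(b)=\tau b'<0$. From
either half-plane, $g$ extends continuously to the negative axis with
non-real values. So a real point of $\overline{Q_1}$ is $x_0$ or negative,
and $\overline{Q_n}\cap\RR\subset\{x_0\}$ for $n\ge2$.

By (\ref{asym}), near $x_0$ the set $Q_0$ avoids sectors about the two
real directions. So does $Q_2$, since $G^2$ is tangent to the identity.
Hence, for fixed $r>0$, all points of $Q_2$ lie within a bounded
hyperbolic distance, in their half-planes, of the set
$\{x_0+it:0<|t|<r\}$.

In the coordinate $\zeta=-(z-x_0)^{-2}$ the map $g^2$ is
$\zeta\mapsto\zeta+2\epsilon+o(1)$. So if $r$ is small,
$|g^n-x_0|\le C/\sqrt{n+1}$ on that set. Now $g$ does not increase
hyperbolic distance, and points at bounded hyperbolic distance are
comparably far from $x_0$. Therefore
$Q_n\subset D(x_0,C/\sqrt{n+1})$, which gives the first two claims.

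It also follows that $\overline Q\cap\RR\subset(-\infty,0)\cup\{x_0,b\}$.
So the part of $X\cup Q$ with $\Re w\ge0$ has compact closure in $S$, and
the rest has compact closure in $\CC\setminus[0,\infty)$. By
Lemma~\ref{pull} with $T=(-\infty,0)$, the restriction of $\phi$ to the
upper or lower half-plane extends to a branch on $\CC\setminus[0,\infty)$
which omits $0$. Koebe's lemma, applied to $\phi$ and to these two
extensions, compares all the values in question with those at
$\pm i\tau^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
\emph{The map.} The set $W_0$ is a bounded neighborhood of $0$. Since
$H(\tau^{-1}W_0)=W_1\subset V$, we have $\tau^{-1}W_0\subset W_0$. For the
moment define $\Phi$ on all of $\CC\setminus\{0\}$ by
\[
\Phi=H_{-m}\quad\text{on}\quad\tau^{-m}W_0\setminus\tau^{-m-1}W_0,
\qquad m\in\ZZ .
\]
This is the tower map of \cite{LS4} with another fundamental domain. It
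commutes with multiplication by $\tau$, and preimages of null sets are
null. For $m\ge0$ it equals $H^{2^m}$, and the points which it skips lie
farther from $0$:
\begin{equation}\label{skip}
z\in\tau^{-m}W_0,\quad 0<j<2^m\quad\Longrightarrow\quad
|z_j|\ge b\tau^{-m}>|z| .
\end{equation}
Indeed, $z_{2^{m-1}}\in\tau^{1-m}W_1\subset\tau^{1-m}X$ has modulus at
least $\tau^{1-m}\alpha=b\tau^{-m}$. The other $j$ follow by induction on
$m$, because $z$ and $z_{2^{m-1}}$ both lie in $\tau^{1-m}W_0$.

A bounded $\Phi$-orbit can be rescaled into $W_0$, and then it starts in
$K$. So almost every orbit is unbounded.

Choose $\rho$ with $Q\subset D(0,\rho)$, and fix $q\ge1$. Let $Y$ be the
set of points of $\tau^qW_0$ whose $\Phi$-orbits are unbounded and avoid
$\RR\cup D(0,\rho)$. We show that $|Y|=0$. By rescaling, this implies that
almost every orbit accumulates at $0$. Let $N>q$. The constants below do
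not depend on $N$.

\emph{Moving outward.} Let $q\le n\le N$ and $z\in\tau^{-N}Y$. The
$\Phi$-orbit of $z$ starts in $\tau^{n-N}W_0$. Its first point outside
this set is a point $z_k\in\tau^{n-N}Q_0$ of the $H$-orbit, and by
(\ref{skip}),
\begin{equation}\label{far}
|z_j|\ge\rho\tau^{-N}\qquad(0\le j\le k).
\end{equation}
Starting from this visit of level $N-n$, apply Lemma~\ref{key} until the
visit becomes regular. This must happen, since the time decreases at each
step. We obtain
\[ z\in\phi(\tau^{d-N}Q_{n-d}),\qquad\phi\in\B_{N-d},\quad d\le n, \]
where $\phi$ has order at most $k$. By (\ref{far}), $d\ge1$.

Let $\A_d\subset\B_{N-d}$ be the set of branches so obtained from all $z$
and $n$. This time put $a_d=\sum_{\phi\in\A_d}|\phi(\tau^{d-N}X)|$ for
$1\le d\le N$. Lemma~\ref{petal} gives
\begin{equation}\label{out}
\tau^{-2N}|Y|\le C\sum_{d=1}^n\frac{a_d}{n-d+1}\qquad(q\le n\le N).
\end{equation}

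\emph{Jumping inward.} Let $\phi\in\A_d$ have order $k'$. The branches
$H^j\circ\phi$, $0\le j\le k'$, all belong to $\B_{N-d}$. Apply
Lemma~\ref{petal} to them, comparing with a point $z$ which produced
$\phi$. By (\ref{far}) there is a constant $L\ge3$ such that every
$u\in\phi(\tau^{d-N}X)$ satisfies
\[ |u|<L\tau^{-N},\qquad|H^j(u)|\ge\tau^{-N}/L\quad(0\le j\le k'). \]
Let $F_d=Z^-(\log(L\tau^d))\subset W_0$. By (\ref{scale}) and
(\ref{skip}), the points of $\phi(\tau^{d-N}F_d)$ first enter
$D(0,\tau^{-N}/L)$ exactly at time $k'+2^{N-d}$. By Lemma~\ref{disj},
these sets are therefore disjoint for distinct pairs $(d,\phi)$. They lie
in $D(0,L\tau^{-N})$, so Lemma~\ref{geom}(b) and (\ref{koebe}) give
\begin{equation}\label{in}
\sum_{d=1}^N\frac{a_d}{d+1}\le C\tau^{-2N}.
\end{equation}
By (\ref{out}), (\ref{in}) and Lemma~\ref{sum},
$|Y|\sum_{n=q}^N\omega_n\le C$. Letting $N\to\infty$ gives $|Y|=0$.

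\emph{The domain.} By Lemma~\ref{geom}(c), $\partial W_0$ consists of
$x_0$ and two analytic arcs. With Theorem~\ref{main}, this shows that the
closed set
\[ \{0\}\cup(J(H)\setminus W_0)\cup\bigcup_{m\in\ZZ}\tau^m\partial W_0 \]
is null. Fill its complement, up to a null set, with disjoint open
squares, and restrict $\Phi$ to them. On each square $\Phi$ is a single
map of the tower, and almost every orbit stays in the squares. A point
$x\in J(H)$ of this domain lies in $W_0$. So $\Phi$ is an iterate of $H$
near $x$, and $\Phi(x)\in J(H)$. The second claim follows by induction on
$p$.
\end{proof}

\paragraph{Finite orders: Corollary~\ref{finite}.}
As in \cite{LS3}, we use upper semicontinuity. We need the construction
of the limit in \cite[Proposition 2 and Sect.~2.2]{LS1}.

\begin{fact}
There are $\lambda>1$ and a bounded sequence $R_\ell>1$ with the following
properties. For large $\ell$, the map $E_\ell^{-1}$ is univalent on
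$\CC_{T_\ell}$, where $T_\ell=(-R_\ell^{1/\ell},R_\ell^{1/\ell})$, and
sends $D(T_\ell)$ into $D(0,R_\ell/\lambda)$. Every sequence of orders
tending to infinity has a subsequence along which $R_\ell$ tends to a
radius $R$ as in Sect.~1.1, and
$E_\ell^{-1}(\mp e^{w/\ell})\to P_\pm(w)$ locally uniformly on
$\{\Re w<\log R\}$.
\end{fact}

The set $J(H^{(\ell)})$ is the Julia set of the resulting polynomial-like
map onto $D(0,R_\ell)$. It suffices to work along such a subsequence. Let
\[ \Lambda=\bigcap_n\overline{\bigcup_{\ell\ge n}J(H^{(\ell)})}. \]
The sets are uniformly bounded, so $\limsup|J(H^{(\ell)})|\le|\Lambda|$.
We check the hypotheses of (\ref{null}). Passing to further subsequences,
write a point $u\in\Lambda$ as a limit of points
$u_\ell\in J(H^{(\ell)})$. Put $\zeta_\ell=E_\ell(u_\ell)$. Then
$\zeta_\ell^{\,\ell}\in J(H^{(\ell)})$, so
$|\zeta_\ell|^\ell\le R_\ell/\lambda$.

Suppose first that, for one of the signs, $\ell|\zeta_\ell\pm1|$ has a
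bounded subsequence. We may then write $\zeta_\ell=\mp e^{w_\ell/\ell}$
with $w_\ell\to w$ and $\Re w<\log R$. Hence $u=P_\pm(w)\in\Omega$ and
$H(u)=e^w=\lim\zeta_\ell^{\,\ell}\in\Lambda$.

Otherwise $\ell|\zeta_\ell\pm1|\to\infty$ for both signs. Fix $t>0$ and
let $T'_\ell=(-e^{-t/\ell},e^{-t/\ell})$. The ends of $T_\ell$ and
$T'_\ell$ are within $O(1/\ell)$ of $\pm1$. From $\zeta_\ell$, the
interval $T_\ell$ is seen under an angle at least $\pi/2$. So for large
$\ell$, the interval $T'_\ell$ is seen under an angle at least $\pi/4$. By
Schwarz's lemma, the same holds for $E_\ell^{-1}(T'_\ell)$ seen from
$u_\ell$. These intervals converge to $(P_-(-t),P_+(-t))$, which shrinks
to $x_0$ as $t\to\infty$. Hence $u=x_0$.

Thus (\ref{null}) gives $|\Lambda|=0$, and Corollary~\ref{finite}
follows.\qed

\end{document}
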